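\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\trans{^{\scriptscriptstyle \sf T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oU}{\overline{\mathcal{U}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}

\title{\bf A Short Proof of the Gaussian Process Approximation for Individualized Quantile Treatment Effects in High-dimensional Models}
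\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Individualized quantile treatment effects describe how a treatment changes the outcome distribution of a given subject. Sun and Xia (2025) introduced a debiased estimator of these effects in high dimensions. Their main theorem approximates its error by a Gaussian process, uniformly in the quantile level and for an arbitrary loading vector. We give a short, self-contained proof under a slightly weaker sparsity condition. The debiasing weights are a Lipschitz function of the estimated sparsity function, so one union bound removes all estimated quantities at once. What remains is a random polygon, which a fourth moment bound and the central limit theorem handle. Valid confidence intervals and tests follow, and a two-point argument gives their minimax rates.
\end{abstract}
\noindent\textbf{Keywords}: Debiased estimator; Gaussian coupling; Quantile regression; Variational inequality; Weak convergence.

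\section{Introduction}
A treatment may help one patient and not another, and it may move the tails of an outcome while leaving its center unchanged. The individualized quantile treatment effect (IQTE) records both kinds of variation. For a subject with covariates $\bx\in\R^p$ it equals $\Delta_\tau=\bx\trans(\bb_{\tau,1}-\bb_{\tau,2})$, where $\bb_{\tau,k}$ is the quantile regression coefficient of treatment group $k$ at level $\tau$.

\citet{SX} constructed a debiased estimator of $\Delta_\tau$ for $p$ larger than the sample sizes. Their main result, Theorem 3.3, is a Gaussian process approximation that places no restriction on $\bx$. It is delicate because the responses enter the correction term three times: directly, through a pilot estimator inside a discontinuous score, and through weights that solve a quadratic program with an estimated objective. This article shows that elementary tools suffice to deal with this dependence.

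\subsection{Related Works}
Debiasing by a quadratic program is due to \citet{JM}, and was developed for quantile regression by \citet{ZKL} and \citet{BK}. The extra constraint that bounds the variance below for arbitrary loadings comes from \citet{CCG}. \citet{AIW} and \citet{GW} optimize directly over weights in $\R^n$, a view that we adopt. The latter prove weak convergence of a related quantile estimator by duality, assuming that the population dual solution is approximately sparse. Conditional Gaussian couplings of quantile processes appear in \citet{BCCF}, who use Yurinskii's coupling, and more recently in \citet{JHS} for partially penalized estimators.

The only earlier proof of the present theorem that we know of is that of \citet{SX}. They isolate a leading term that still contains the estimated projection, bound five bias terms using empirical process theory and concentration inequalities, and apply Gaussian coupling. This description is taken from their main text; their supplement was not available to us.

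\subsection{Our Contributions}
Our proof makes three simplifications. First, we never analyze the projection vector in $\R^p$ or a dual program. Adding two optimality conditions shows that the weights in $\R^n$ are Lipschitz in the sparsity function. Second, we treat the score as a single function of two sparse vectors. One application of Bernstein's inequality on a finite set then replaces the pilot estimator, the estimated sparsity function and the estimated projection by their oracle versions, and also moves $\tau$ to a grid. Third, the resulting polygon is compared with a weighted sum of Brownian bridges by ordinary tightness. No entropy integral, uniform concentration theorem or quantitative coupling inequality is used, and no result of \citet{SX} is assumed.

The individual devices are classical, and our contribution is their arrangement. The stability argument is the usual one for variational inequalities \citep{LS}. Union bounds over sparse supports are standard in quantile regression \citep{BC}. Polygonal interpolation with a moment criterion is a textbook route to Donsker's theorem \citep{Bil}.

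\subsection{Outline of the Paper}
Section \ref{sec.method} recalls the estimator and rewrites its error. Section \ref{sec.theory} states the theorem and its consequences, and Section \ref{sec.disc} discusses the scope of the argument. The Supplementary Material at the end contains every proof.

\subsection{Notation}
For $a,b\in\R^n$, the product $ab$ is coordinatewise, $\langle a,b\rangle_n=n^{-1}\sum_ia_ib_i$ and $\|a\|_n^2=\langle a,a\rangle_n$. The usual norms are $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$, and $\|\cdot\|_0$ counts nonzero entries. The constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the constants and the sets of quantile levels in our assumptions. Inequalities are asserted for large samples. We write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\section{Methodology}\label{sec.method}
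There are two independent samples. Sample $k$ consists of $n_k\le p$ i.i.d.\ pairs $(Y_{k,i},\bX_{k,i})$, and $\bX_k$ is its $n_k\times p$ design matrix. Given $\bX_{k,i}$, the response has distribution function $F_{k,i}$ and density $f_{k,i}$, with
\begin{equation}\label{model}
F_{k,i}^{-1}(\tau)=\bX_{k,i}\trans\bb_{\tau,k},\qquad 0<\tau<1.
\end{equation}
The loading $\bx\neq\mathbf 0$ is deterministic. We omit $k$ when only one group is involved.

\subsection{Estimation for the IQTE}
Let $q_\tau=\bX\bb_\tau\in\R^n$ be the vector of conditional quantiles. The sparsity function $\eta_\tau\in\R^n$ has entries $1/f_i(q_{\tau,i})$. Given pilot estimators $\widehat\bb_\tau$ and a bandwidth $h$, put
\[
\widehat q_\tau=\bX\widehat\bb_\tau,\qquad
\widehat\eta_\tau=\bX(\widehat\bb_{\tau+h}-\widehat\bb_{\tau-h})/(2h),\qquad
\widehat\bS=\bX\trans\bX/n .
\]
Algorithm 1 of \citet{SX} chooses $\widehat\bM_\tau$ to minimize $\|\widehat\eta_\tau\,\bX\bM\|_n^2$ subject to
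\begin{equation}\label{constr}
\|\widehat\bS\bM-\bx\|_\infty\le\lambda\|\bx\|_2,\quad
\bigl|\bx\trans\widehat\bS\bM-\|\bx\|_2^2\bigr|\le\lambda\|\bx\|_2^2,\quad
\|\bX\bM\|_\infty\le\gamma\|\bx\|_2 .
\end{equation}
It estimates $\theta_\tau=\bx\trans\bb_\tau$ by
\[
\widehat\theta_\tau=\bx\trans\widehat\bb_\tau+\frac1n\sum_{i=1}^n\widehat\eta_{\tau,i}\,\bX_i\trans\widehat\bM_\tau\,\bigl(\tau-\ind\{Y_i\le\widehat q_{\tau,i}\}\bigr),
\]
and the IQTE by $\widehat\Delta_\tau=\widehat\theta_{\tau,1}-\widehat\theta_{\tau,2}$. The oracle projection $\widetilde\bM_\tau$ minimizes $\|\eta_\tau\,\bX\bM\|_n^2$ subject to \eqref{constr}. It defines
\[
\widetilde J(t,u)=\langle\eta_t\,\bX\widetilde\bM_t,\ \eta_u\,\bX\widetilde\bM_u\rangle_n,\qquad \widetilde V_\tau=\widetilde J(\tau,\tau).
\]

\subsection{A Two-term Decomposition}
By homogeneity we take $\|\bx\|_2=1$ in all proofs. The set
\[
K=\{\bX\bM:\bM\text{ satisfies }\eqref{constr}\}\subset\R^n
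\]
is a compact convex polytope that depends on neither $\tau$ nor the responses. Suppose it is nonempty. For $\eta\in(0,\infty)^n$ and $y\in\R^n$, define
\[
\sigma=\min_{m\in K}\|m\|_n,\qquad m(\eta)=\mathop{\arg\min}_{m\in K}\|\eta m\|_n,\qquad w(\eta)=\eta\,m(\eta)/\sigma,
\]
\[
Z(\eta,y)=\frac1{\sqrt n}\sum_{i=1}^nw_i(\eta)\bigl(F_i(y_i)-\ind\{Y_i\le y_i\}\bigr).
\]
The minimizer is unique by strict convexity, and $\sigma>0$ once $\lambda<1$. Write $F(y)=(F_i(y_i))_{i\le n}$ and $D(\tau)=\sqrt n\,(\widehat\theta_\tau-\theta_\tau)/\sigma$. Whenever $\widehat\eta_\tau$ has positive entries, $\bX\widehat\bM_\tau=m(\widehat\eta_\tau)$, and hence
\begin{equation}\label{decomp}
D(\tau)=Z(\widehat\eta_\tau,\widehat q_\tau)+\frac{\sqrt n}{\sigma}\Bigl\{\bx\trans(\widehat\bb_\tau-\bb_\tau)-\bigl\langle m(\widehat\eta_\tau),\ \widehat\eta_\tau\,(F(\widehat q_\tau)-\tau)\bigr\rangle_n\Bigr\}.
\end{equation}
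The second term is small by Taylor's formula. We will show that the first is close to the oracle score $S(t)=Z(\eta_t,q_t)$ at a nearby grid point $t$.

\section{Theoretical Results}\label{sec.theory}
\subsection{Uniform Convergence of the Debiased Estimator}
Fix compact sets $\cU,\oU\subset(0,1)$ with $\cU$ in the interior of $\oU$. Both groups are assumed to satisfy the following conditions, and limits are taken as $n_1\wedge n_2\to\infty$.

\begin{condition}\label{c1}
For every unit vector $\bv$, the sub-Gaussian norm of $\bX_i\trans\bv$ is at most $C_0$. The eigenvalues of $\bS=\E\bX_i\bX_i\trans$ lie in $[c_1,C_1]\subset(0,\infty)$.
\end{condition}
\begin{condition}\label{c2}
Almost surely, $|f_i|,|f_i'|,|f_i''|\le C_2$ on $\R$, and $f_i(q_{\tau,i})\ge c_2>0$ for all $\tau\in\oU$.
\end{condition}
\begin{condition}\label{c3}
We have $\|\bb_\tau\|_0\le s$ on $\oU$, where $s\ge1$. With probability tending to one,
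\begin{equation}\label{pilot}
\|\widehat\bb_\tau\|_0\lesssim s\quad\text{and}\quad\|\widehat\bb_\tau-\bb_\tau\|_2\lesssim\sqrt{s\log p/n}\qquad\text{for all }\tau\in\oU .
\end{equation}
\end{condition}
\begin{condition}\label{c4}
$\lambda\asymp\sqrt{\log p/n}$, $\gamma\asymp\sqrt{\log p}$ and $h\asymp\{(s\log p)^2/n\}^{1/6}$.
\end{condition}

\begin{remark}
These are the conditions and the bandwidth of \citet{SX}, with two clarifications. Their inclusion $\cU\subsetneq\oU$ must be read as above, since otherwise nothing is assumed about $\widehat\bb_{\tau\pm h}$ at the boundary of $\cU$. We also drop their normalization $\E\bX_i=\mathbf 0$ and require Condition \ref{c2} only almost surely. Centering is in fact impossible, because $\bX_i\trans(\bb_u-\bb_t)>0$ for $u>t$.
\end{remark}

Our growth condition, for each group, is
\begin{equation}\label{growth}
(s\log p)^{7/2}+s^3(\log p)^4=o(n).
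\end{equation}
It follows from their condition $s=o(n^{2/7}/(\log p)^{10/7})$, which says $s^{7/2}(\log p)^5=o(n)$. Set
\[
d=s\log p,\qquad r=\sqrt{d/n},\qquad \varepsilon=\{d(h^4+\gamma r)\}^{1/2}.
\]
Then \eqref{growth} is equivalent to $\varepsilon\to0$. We will also use $\lambda\sqrt s\asymp r\le r\sqrt d\asymp h^3\to0$.

Call $\bX$ \emph{good} if $K\ne\emptyset$ and, for all $\bu,\bv$ among $\bx$, $\bS^{-1}\bx$ and the $p$ coordinate vectors,
\begin{equation}\label{good}
|\bu\trans(\widehat\bS-\bS)\bv|\le A\sqrt{\log p/n},\qquad\|\bX\bu\|_\infty\le A\sqrt{\log p}.
\end{equation}
Here $A$ is a constant for which \eqref{good} has probability $1-O(1/p)$; see Section \ref{sec.lemmas}. We discard the null set on which \eqref{model} or Condition \ref{c2} fails.

Cover $\cU$ by a finite union $I$ of disjoint nondegenerate compact intervals in the interior of $\oU$. Divide each interval into equal cells of length $\asymp r$, and let $T$ be the set of their endpoints. Let $\overline S$ be the polygon that agrees with $S$ on $T$ and is linear on each cell.

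\begin{proposition}\label{prop.lin}
Assume Conditions \ref{c1}--\ref{c4} and \eqref{growth}. Given a good $\bX$, there is an event of conditional probability $1-O(e^{-d})$ on which \eqref{pilot} implies $\sup_I|D-\overline S|\lesssim\varepsilon$.
\end{proposition}

The Gaussian counterpart of $S$ is $G(t)=n^{-1/2}\sum_iw_i(\eta_t)B_i(t)$, where the $B_i$ are independent Brownian bridges, independent of the data. Given $\bX$, both $S$ and $G$ have covariance
\begin{equation}\label{cov}
(t\wedge u-tu)\,\langle w(\eta_t),w(\eta_u)\rangle_n=(t\wedge u-tu)\,\widetilde J(t,u)/\sigma^2 .
\end{equation}
Let $\mu_\bX$ and $\nu_\bX$ be the conditional laws of $\overline S$ and $G$ on $C(I)$. For laws $\mu,\nu$ on $C(I)$, let $\rho(\mu,\nu)$ be the infimum of $\E(1\wedge\sup_I|\xi-\xi'|)$ over all couplings with $\xi\sim\mu$ and $\xi'\sim\nu$.

\begin{proposition}\label{prop.gauss}
Under the same assumptions, $\rho(\mu_\bX,\nu_\bX)\to0$ uniformly over good $\bX$.
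\end{proposition}

Together the propositions give Theorem 3.3 of \citet{SX}. If $K$ is empty the estimator is undefined, and we read the standardized error and the covariance below as zero. Corollary \ref{cor.normal} shows that this event has vanishing probability when the tuning constants are large enough, but the theorem holds for any constants.

\begin{theorem}[Weak convergence]\label{thm}
Assume Conditions \ref{c1}--\ref{c4} and \eqref{growth}. On an extension of the probability space there are processes $\mathbb G_1,\mathbb G_2$ on $\cU$ that, given $(\bX_1,\bX_2)$, are independent, centered and Gaussian with covariances
\[
(t\wedge u-tu)\,\widetilde V_{t,k}^{-1/2}\,\widetilde J_k(t,u)\,\widetilde V_{u,k}^{-1/2},
\]
and that satisfy
\[
\sup_{\tau\in\cU}\Bigl|\sqrt{n_k}\,\widetilde V_{\tau,k}^{-1/2}(\widehat\theta_{\tau,k}-\theta_{\tau,k})-\mathbb G_k(\tau)\Bigr|=o_P(1),\qquad k=1,2.
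\]
In particular, the sum of the two standardized errors is $\mathbb G_1+\mathbb G_2+o_P(1)$ uniformly on $\cU$.
\end{theorem}

\subsection{Inference Validity and Minimax Optimality}
The following consequences play no part in the proof of Theorem \ref{thm}. Fix $\tau\in\cU$ and put
\[
\widehat V_\tau=\sum_{k=1}^2\frac{\tau(1-\tau)}{n_k}\|\widehat\eta_{\tau,k}\,\bX_k\widehat\bM_{\tau,k}\|_{n_k}^2,\quad
R=\sum_{k=1}^2\frac{\|\bx\|_2}{\sqrt{n_k}},\quad
\kappa=\frac{\sqrt{\tau(1-\tau)}}{c_2\sqrt{c_1}} .
\]

\begin{corollary}[Asymptotic normality]\label{cor.normal}
In Theorem \ref{thm}, suppose that $\lambda\ge A\sqrt{\log p/n}$ and $\gamma\ge A\sqrt{\log p}$ in both groups. With probability tending to one, both programs are feasible and $cR\le\widehat V_\tau^{1/2}\le(\kappa+o(1))R$. Moreover, $(\widehat\Delta_\tau-\Delta_\tau)/\widehat V_\tau^{1/2}\to N(0,1)$ in distribution.
\end{corollary}

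Thus $\widehat\Delta_\tau\pm z_{\alpha/2}\widehat V_\tau^{1/2}$ has asymptotic coverage $1-\alpha$ and length of order $R$. The test that rejects $\Delta_\tau\le0$ when $\widehat\Delta_\tau>z_\alpha\widehat V_\tau^{1/2}$ has asymptotic level $\alpha$. Its power at $\Delta_\tau=a\kappa R$, for fixed $a>0$, is at least $1-\Phi(z_\alpha-a)-o(1)$.

Let $\Theta$ be the class of models \eqref{model} that satisfy Conditions \ref{c1} and \ref{c2} with sparsities at most $s_1,s_2$. We take its constants generous enough to admit standard normal errors with a design consisting of an intercept and independent random signs.

\begin{corollary}[Minimax rates]\label{cor.minimax}
Let the assumptions of Corollary \ref{cor.normal} hold uniformly over $\Theta$. Suppose that $\|\bx\|_0\lesssim s_k$ for a group $k$ with $n_k\asymp n_1\wedge n_2$. For $\alpha<1/2$, the minimax expected length of intervals with asymptotic coverage $1-\alpha$ over $\Theta$ is of order $R$. For $0<\alpha<\pi<1$, so is the smallest effect that a test of asymptotic level $\alpha$ can detect with asymptotic power $\pi$, uniformly over $\Theta$.
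\end{corollary}

\begin{remark}
This covers the range $\|\bx\|_0\le s_1\wedge s_2$ of Theorem 3.8 in \citet{SX}. It covers the range $\|\bx\|_0\le2(s_1+s_2)$ of their Theorem 3.7 when $s_1\asymp s_2$ or $n_1\asymp n_2$. Some such balance is necessary. Take $n_2=n_1^2$, $p=n_1^3$, $s_1=1$ and $s_2=\lceil\log^2p\rceil$, and let $\bx$ have $s_2$ nonzero entries, all equal to $s_2^{-1/2}$. Then \eqref{pilot} gives $|\bx\trans(\widehat\bb_{\tau,1}-\bb_{\tau,1})|\lesssim(n_1\log p)^{-1/2}$. An interval centered at $\bx\trans\widehat\bb_{\tau,1}-\widehat\theta_{\tau,2}$, of length $C(n_1\log p)^{-1/2}=o(R)$, therefore has coverage tending to one.
\end{remark}

\section{Discussion}\label{sec.disc}
The projection $\widehat\bM_\tau$ need not be sparse, unique or close to $\bS^{-1}\bx$. What matters is that, given the design, its image in $\R^n$ is a Lipschitz function of a sparse vector. For this the constraints must be convex and free of the responses, so tuning by cross-validation would need a further argument. Proposition \ref{prop.lin} has an explicit rate. Proposition \ref{prop.gauss} rests on compactness and gives only the $o_P(1)$ error that the theorem asserts.

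\appendix
\section{Supplementary Material}
\subsection{Technical Lemmas}\label{sec.lemmas}
Besides Prokhorov's theorem and Lindeberg's central limit theorem, the proof of Theorem \ref{thm} uses three textbook facts.
\begin{enumerate}
\item[(F1)] \emph{Bernstein's inequality} \citep[Sections 2.7 and 2.8]{Ver}. If $\xi$ has variance $v$ and is a sum of independent centered terms bounded by $b$, then $\Prob(|\xi|>\sqrt{2vz}+bz)\le2e^{-z}$. An average of $n$ i.i.d.\ products of two sub-Gaussian variables is more than $z$ from its mean with probability at most $2e^{-cn(z^2\wedge z)}$, where $c$ depends only on a bound for the sub-Gaussian norms.
\item[(F2)] \emph{Kolmogorov's criterion} \citep[Theorem 12.3]{Bil}. Continuous processes $\xi_n$ on a compact interval are tight in the uniform norm if $\E\xi_n(t)^2\le C$ and $\E|\xi_n(t)-\xi_n(u)|^4\le C|t-u|^2$ for all $n,t,u$.
\item[(F3)] \emph{Couplings} \citep[Corollaries 6.13 and 5.22]{Vil}. The distance $\rho$ metrizes weak convergence. If two laws depend measurably on a parameter, a coupling attaining $\rho$ can be chosen measurably in that parameter.
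\end{enumerate}

Since $\log p=o(n)$, (F1) and the sub-Gaussian tail bound show that, for large $A$, each of the $O(p^2)$ scalar inequalities in \eqref{good} fails with probability at most $2p^{-3}$. So \eqref{good} has probability $1-O(1/p)$.

From here to the end of Section \ref{sec.gauss}, we fix a good $\bX$ and condition on it. Let $H=[1/(2C_2),\,2/c_2]^n$, and note that $\eta_t\in[1/C_2,1/c_2]^n$ for $t\in\oU$.

\begin{lemma}[Weights]\label{lem.w}
We have $\sigma\gtrsim1$. For $\eta,\eta'\in H$,
\[
\|m(\eta)\|_n\asymp\sigma,\quad\|w(\eta)\|_n\asymp1,\quad\|w(\eta)\|_\infty\lesssim\gamma,\quad
\|w(\eta)-w(\eta')\|_n\lesssim\|\eta-\eta'\|_\infty .
\]
\end{lemma}
\begin{proof}
For $m\in K$, the second constraint and \eqref{good} give $1-\lambda\le\langle\bX\bx,m\rangle_n\lesssim\|m\|_n$, so $\sigma\gtrsim1$. The first two claims in the display hold because $\|\eta m\|_n\asymp\|m\|_n$ for all $m$. The third follows from the last constraint.

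Put $m=m(\eta)$ and $m'=m(\eta')$. Optimality on the convex set $K$ gives $\langle\eta^2m,m'-m\rangle_n\ge0\ge\langle\eta'^2m',m'-m\rangle_n$. Hence
\[
\|\eta(m'-m)\|_n^2\le\langle(\eta^2-\eta'^2)m',\,m'-m\rangle_n\lesssim\sigma\|\eta-\eta'\|_\infty\|m'-m\|_n .
\]
Thus $\|m'-m\|_n\lesssim\sigma\|\eta-\eta'\|_\infty$, which yields the last claim.
\end{proof}

\begin{lemma}[Increments]\label{lem.z}
Fix $\eta,\eta'\in H$ and $y,y'\in\R^n$. Then $Z(\eta,y)-Z(\eta',y')$ is a sum of independent centered terms bounded by $C\gamma/\sqrt n$, and its variance is
\[
\lesssim\|\eta-\eta'\|_\infty^2+\min\{\gamma\|y-y'\|_n,\ \|y-y'\|_\infty\}.
\]
\end{lemma}
\begin{proof}
Change $\eta$ first and $y$ second. The indicators $\ind\{Y_i\le y_i\}$ and $\ind\{Y_i\le y_i'\}$ differ with probability at most $C_2|y_i-y_i'|$. So the variance is at most
$2\|w(\eta)-w(\eta')\|_n^2+2C_2\langle w(\eta')^2,|y-y'|\rangle_n$. Now apply Lemma \ref{lem.w} and the Cauchy--Schwarz inequality.
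\end{proof}

\begin{lemma}[Pilot estimators]\label{lem.p}
If $[t,u]$ lies in the interior of $\oU$, then
\[
\|q_t-q_u\|_\infty+\|\eta_t-\eta_u\|_\infty+\|\bb_t-\bb_u\|_2\lesssim|t-u|.
\]
Under \eqref{pilot}, every $\tau\in I$ satisfies $\|\widehat q_\tau-q_\tau\|_n\lesssim r$ and $\|\widehat\eta_\tau-\eta_\tau\|_\infty\lesssim h^2$. In particular, $\widehat\eta_\tau\in H$.
\end{lemma}
\begin{proof}
The first three derivatives of $t\mapsto q_{t,i}$ are $1/f_i$, $-f_i'/f_i^3$ and $3f_i'^2/f_i^5-f_i''/f_i^4$, evaluated at $q_{t,i}$. They are bounded by Condition \ref{c2}. This gives the Lipschitz bounds for $q$ and $\eta$, and also
\[
\|(q_{\tau+h}-q_{\tau-h})/(2h)-\eta_\tau\|_\infty\lesssim h^2 .
\]
The bound for $q$ holds for almost every covariate vector. Squaring it and integrating over the covariate law gives $c_1\|\bb_t-\bb_u\|_2^2\lesssim|t-u|^2$.

For $t\in\oU$, the vector $\bz=\widehat\bb_t-\bb_t$ has $\|\bz\|_2\lesssim r$ and $\|\bz\|_1\lesssim r\sqrt s$. By \eqref{good},
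\[
\|\bX\bz\|_n^2\le C_1\|\bz\|_2^2+A\sqrt{\log p/n}\,\|\bz\|_1^2\lesssim r^2,\qquad
\|\bX\bz\|_\infty\lesssim r\sqrt d\asymp h^3 .
\]
Use the first bound at $t=\tau$ and the second at $t=\tau\pm h$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.lin}}
\emph{Step 1: the bias.} Assume \eqref{pilot}. Put $\bz=\widehat\bb_\tau-\bb_\tau$ and $m=m(\widehat\eta_\tau)$. Taylor's formula and Lemma \ref{lem.p} give
\[
\widehat\eta_{\tau,i}\,(F_i(\widehat q_{\tau,i})-\tau)=\bX_i\trans\bz+O\bigl(h^2|\bX_i\trans\bz|+|\bX_i\trans\bz|^2\bigr).
\]
The expression in braces in \eqref{decomp} is therefore $(\bx-\bX\trans m/n)\trans\bz+O(\sigma h^2r+\gamma r^2)$. By the first constraint, its first term is bounded by $\lambda\|\bz\|_1\lesssim r^2$. Hence, for all $\tau\in I$,
\begin{equation}\label{bias}
|D(\tau)-Z(\widehat\eta_\tau,\widehat q_\tau)|\lesssim\sqrt d\,(h^2+\gamma r)\lesssim\varepsilon .
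\end{equation}

\emph{Step 2: one union bound.} For a large constant $L$, let
\[
\mathcal N=\{\bv\in(n^{-2}\mathbb Z)^p:\ \|\bv\|_0\le Ls,\ \|\bv\|_\infty\le L\}.
\]
Consider all triples $(t,\eta,y)$ with $t\in T$, $\eta\in H\cap\bX\mathcal N$ and $y\in q_t+\bX\mathcal N$. They do not depend on the responses. Since $n\le p$, their number is at most $|T|\{p(2Ln^2+1)\}^{2Ls}\le e^{C'd}$ for a constant $C'$.

Let $N(y)$ count the indices $i$ with $|Y_i-y_i|\le1/n$. Then $\E e^{N(y)}\le(1+4C_2/n)^n\le e^{4C_2}$. Apply Markov's inequality to $e^{N(y)}$, and (F1) to the sum in Lemma \ref{lem.z}, both at level $z=(C'+1)d$. With probability $1-O(e^{-d})$, every triple satisfies $N(y)\lesssim d$ and
\begin{equation}\label{union}
|Z(\eta,y)-S(t)|\lesssim\bigl\{d\,(\|\eta-\eta_t\|_\infty^2+\gamma\|y-q_t\|_n)\bigr\}^{1/2}+\gamma d/\sqrt n .
\end{equation}
Note that $\gamma d/\sqrt n=\gamma r\sqrt d\le\varepsilon^2$.

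\emph{Step 3: rounding.} Work on this event and assume \eqref{pilot}. Let $\tau\in I$, and let $t$ be either endpoint of its cell. The vectors $(\widehat\bb_{\tau+h}-\widehat\bb_{\tau-h})/(2h)$ and $\widehat\bb_\tau-\bb_t$ are $O(s)$-sparse. Their Euclidean norms are bounded, by Lemma \ref{lem.p} and $r\lesssim h$. Rounding their entries toward zero thus produces $\bv_1,\bv_2\in\mathcal N$.

Put $\eta=\bX\bv_1$ and $y=q_t+\bX\bv_2$. By \eqref{good},
\[
\|\eta-\widehat\eta_\tau\|_\infty+\|y-\widehat q_\tau\|_\infty\le Cs\sqrt{\log p}/n^2\le1/n .
\]
Lemma \ref{lem.p} now gives $\|\eta-\eta_t\|_\infty\lesssim h^2$ and $\|y-q_t\|_n\lesssim r$. So $\eta\in H$, and \eqref{union} yields $|Z(\eta,y)-S(t)|\lesssim\varepsilon$.

Passing from $y$ to $\widehat q_\tau$ changes each $F_i(y_i)$ by at most $C_2/n$, and it changes at most $N(y)$ indicators. By Lemma \ref{lem.w},
\[
|Z(\widehat\eta_\tau,\widehat q_\tau)-Z(\eta,y)|\lesssim\sqrt n\,\|w(\widehat\eta_\tau)-w(\eta)\|_n+\frac{\gamma\,(1+N(y))}{\sqrt n}\lesssim\frac{\gamma d}{\sqrt n}.
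\]
With \eqref{bias}, this shows $|D(\tau)-S(t)|\lesssim\varepsilon$ at both endpoints $t$. The proposition follows because $\overline S(\tau)$ is a convex combination of the two values $S(t)$.\qed

\subsection{Proof of Proposition \ref{prop.gauss}}\label{sec.gauss}
Let $t,u$ lie in the same interval of $I$. By Lemmas \ref{lem.z} and \ref{lem.p}, the common variance $v$ of $S(t)-S(u)$ and $G(t)-G(u)$ is $O(|t-u|)$. Thus $\E|G(t)-G(u)|^4\lesssim|t-u|^2$. For distinct grid points we have $\gamma^2/n\lesssim r\lesssim|t-u|$, so expanding the fourth power gives
\[
\E|S(t)-S(u)|^4\le3v^2+C\gamma^2v/n\lesssim|t-u|^2 .
\]
The same bound holds for $\overline S$ at all $t,u$. Within a cell it follows from linearity, and otherwise we split at the first and last grid points between $t$ and $u$. The variances of $\overline S$ and $G$ are bounded by \eqref{cov} and Lemma \ref{lem.w}. By (F2), applied on each interval, $\mu_\bX$ and $\nu_\bX$ are tight along any sequence of good designs.

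Pass to a subsequence along which both laws converge. A fixed linear combination $\xi=\sum_ja_jS(t_j)$ has bounded variance and independent centered summands of size $O(\gamma/\sqrt n)=o(1)$. Lindeberg's theorem gives $\E e^{\mathrm i\xi}-e^{-\operatorname{Var}(\xi)/2}\to0$. By \eqref{cov}, the second term equals $\E\exp\{\mathrm i\sum_ja_jG(t_j)\}$. Also $\E|\overline S(t)-S(t)|^2\lesssim r\to0$ for each $t$. The two limits thus have the same finite-dimensional distributions, and so coincide.

By (F3), every sequence of good designs with $n\to\infty$ has a subsequence along which $\rho(\mu_\bX,\nu_\bX)\to0$. This is the asserted uniform convergence.\qed

\subsection{Proof of Theorem \ref{thm}}
The map $(\bX,\eta)\mapsto w(\eta)$ is semialgebraic, hence Borel, so $\mu_\bX$ and $\nu_\bX$ are measurable in $\bX$. For good $\bX$, take the optimal coupling from (F3). Using independent randomness, draw $G^*$ from the conditional law of its second coordinate given that the first equals $\overline S$. Then $G^*$ has law $\nu_\bX$ given $\bX$. By the two propositions and Condition \ref{c3}, $\sup_I|D-G^*|=o_P(1)$ on the event that $\bX$ is good.

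Set $\mathbb G(\tau)=G^*(\tau)/\|w(\eta_\tau)\|_n$. Since $\widetilde V_\tau^{1/2}=\sigma\|w(\eta_\tau)\|_n$, this process has the required covariance by \eqref{cov}, and the standardized error equals $D(\tau)/\|w(\eta_\tau)\|_n$. The denominator is bounded below by Lemma \ref{lem.w}, so the approximation survives the division.

Designs that have $K\neq\emptyset$ but are not good have probability $O(1/p)$. On them, draw any centered Gaussian process with the required covariance. Finally, carry out the construction separately in the two groups. Then $(\bX_1,\mathbb G_1)$ and $(\bX_2,\mathbb G_2)$ are independent, which gives the conditional independence.\qed

\subsection{Proofs of the Corollaries}
\begin{proof}[Proof of Corollary \ref{cor.normal}]
On \eqref{good}, the vector $\bS^{-1}\bx$ satisfies \eqref{constr}, as in \citet{JM} and \citet{CCG}. Moreover $\|\bX\bS^{-1}\bx\|_n^2\le1/c_1+o(1)$. When \eqref{pilot} also holds, optimality and Lemmas \ref{lem.w} and \ref{lem.p} give
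\[
c\le\|\widehat\eta_\tau\,\bX\widehat\bM_\tau\|_n\le\frac{1+o(1)}{c_2\sqrt{c_1}},\qquad
\frac{\|\widehat\eta_\tau\,\bX\widehat\bM_\tau\|_n}{\widetilde V_\tau^{1/2}}=\frac{\|w(\widehat\eta_\tau)\|_n}{\|w(\eta_\tau)\|_n}=1+O(h^2).
\]
The first relation bounds $\widehat V_\tau$. The second shows that $\widehat V_\tau/V\to1$ in probability, where $V=\tau(1-\tau)\sum_k\widetilde V_{\tau,k}/n_k$. By Theorem \ref{thm}, $\widehat\Delta_\tau-\Delta_\tau$ is a conditionally $N(0,V)$ variable plus $o_P(V^{1/2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.minimax}]
Corollary \ref{cor.normal} holds along every sequence of models in $\Theta$, hence uniformly. The test stated after it and the interval $\widehat\Delta_\tau\pm2z_{\alpha/2}\kappa R$ give the upper bounds.

For the lower bounds we use Le Cam's two-point method; compare \citet{CG}. Let $\bx'$ keep the $s_k$ entries of $\bx$ that are largest in absolute value, so that $\|\bx'\|_2\asymp\|\bx\|_2$. In both groups, let one covariate in the support of $\bx'$ equal one and let the others be independent signs. Under $P_0$, all responses are standard normal and independent of the covariates, so $\Delta_\tau=0$. Under $P_a$, add $a\bX_{k,i}\trans\bx'/(\|\bx'\|_2\sqrt{n_k})$ to the responses of group $k$. Then $\Delta_\tau=\delta_a:=a\|\bx'\|_2/\sqrt{n_k}\asymp aR$.

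Both models belong to $\Theta$. Their Kullback--Leibler divergence is $a^2/2$, so their total variation distance is at most $a/2$ by Pinsker's inequality. A test of asymptotic level $\alpha$ therefore has power at most $\alpha+a/2+o(1)$ under $P_a$. A valid interval contains both $0$ and $\delta_a$ with $P_0$-probability at least $1-2\alpha-a/2-o(1)$. Taking $a$ small proves both lower bounds.
\end{proof}

\end{document}
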